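\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}

\newcommand{\N}{\mathcal{N}(R)}
\newcommand{\CC}{\mathcal{C}(R)}
\newcommand{\HT}{\mathcal{HT}(R)}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of Rigidity for Edge-preserving Maps of Nonseparating Curve Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ be a compact, connected, orientable surface whose genus is at least two. Irmak showed that every edge-preserving self-map of the nonseparating curve graph of $R$ comes from a homeomorphism. We give a short proof, valid for any number of boundary components, which relies on no earlier rigidity theorem. Counting disjoint curves shows that the map respects one-holed tori. As a result it commutes, up to a sign, with twisting a curve about another that it meets once, and homology controls the sign. We also recover Irmak's theorems on the curve graph and the Hatcher-Thurston graph.
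\end{abstract}

{\small Key words: Nonseparating curves, edge-preserving maps, Dehn twists, mapping class groups}

\section{Introduction}

Throughout, $R$ is a compact, connected, oriented surface with genus $g\geq 2$ and $n\geq 0$ boundary components. Isotopies need not fix the boundary pointwise. A \emph{curve} is the isotopy class of a simple closed curve that neither bounds a disk nor is parallel to the boundary. Curves are the vertices of the curve graph $\CC$, in which two distinct curves span an edge when their geometric intersection number $i(\cdot,\cdot)$ vanishes. The nonseparating curves span the subgraph $\N$. A map of vertices is \emph{edge-preserving} if the two ends of every edge go to the two ends of an edge. It is not assumed to be injective or surjective. We give new proofs of the three main theorems of \cite{Ir}.

\begin{theorem}\label{A}
Every edge-preserving map $\lambda:\N\to\N$ is induced by a homeomorphism of $R$. Unless $(g,n)=(2,0)$, the homeomorphism is unique up to isotopy.
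\end{theorem}

\begin{theorem}\label{B}
Every edge-preserving map $\theta:\CC\to\CC$ is induced by a homeomorphism of $R$. Unless $(g,n)=(2,0)$, the homeomorphism is unique up to isotopy.
\end{theorem}

The third theorem concerns the graph $\HT$ of cut systems introduced by Hatcher and Thurston \cite{HT}. Its edges and rectangles are recalled in Section 4.

\begin{theorem}\label{C}
If $R$ is closed, every rectangle preserving map $\tau:\HT\to\HT$ is induced by a homeomorphism of $R$. For $g\geq 3$ the homeomorphism is unique up to isotopy.
\end{theorem}

These statements descend from the description of the automorphisms of $\CC$ by Ivanov \cite{Iv}, completed in low genus by Korkmaz \cite{K} and Luo \cite{L}. Automorphisms were also determined by Schmutz Schaller \cite{Sc} for the graph of curves meeting once, by Irmak \cite{Ir3} for $\N$, and by Irmak-Korkmaz \cite{IrK} for the Hatcher-Thurston complex. Shackleton \cite{Sh} treated locally injective maps of $\CC$, and Aramayona-Leininger \cite{AL1,AL2} exhausted $\CC$ by finite rigid sets. Using rigid expansions of such sets, Hern\'andez proved Theorem \ref{B} for $g\geq3$ in \cite{H1,H2} and later dealt with low genus in \cite{H4}. He proved Theorem \ref{C} for $g\geq 3$ in \cite{H3}. De Pool \cite{dP} exhausted $\N$ by finite rigid sets when $g\geq 3$, which recovers Theorem \ref{A} for locally injective maps in that range.

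The proof of Theorem \ref{A} in \cite{Ir} reaches intersection number one through a study of adjacency in pants decompositions. It then identifies, one curve at a time, the images of several large configurations and of their translates by generators of the mapping class group. We replace the first stage by a count (Lemma \ref{torus}). We replace the second by a comparison of signs (Lemma \ref{sign}), after which only the $2g+n+1$ curves of a Humphries generating set have to be identified. Besides textbook surface topology \cite{FM}, we quote just two results: that the twists about these curves generate the pure mapping class group, and, for Theorem \ref{C} only, that the Hatcher-Thurston graph is connected.

Several ideas are borrowed, although we prove everything we take. The first case of Lemma \ref{distinct} and Lemma \ref{triple} follow \cite[Lemmas 2.3 and 2.4]{Ir}. Bounding a filled subsurface by counting curves outside it appears in \cite{Sh}. The argument with two arcs in Lemma \ref{dual} is Ivanov's \cite{Iv}, and following the two resolutions of an intersection point is an idea of Luo \cite{L}. Spreading an equality along generators of the mapping class group is the method of \cite{AL2,IrP,Ir}. Lemma \ref{cross} is from \cite{H2}, and the map in Lemma \ref{induced} is that of \cite{IrK}. Theorems \ref{B} and \ref{C} are approached through nonseparating curves, as in \cite{Ir}.

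\section{Edge-preserving Maps of $\N$}

In this section $\lambda:\N\to\N$ is edge-preserving, and a prime denotes the image under $\lambda$ of a curve or a set of curves. We realize curves as geodesics of a hyperbolic metric. Two curves \emph{cross} if $i(a,b)>0$, are \emph{dual} if $i(a,b)=1$, and are \emph{disjoint} if $i(a,b)=0$ and $a\neq b$. By change of coordinates \cite[Section 1.3]{FM}, any two ordered dual pairs differ by a homeomorphism.

Put $\xi=3g-3+n$. A set of pairwise disjoint curves has at most $\xi$ elements, with equality exactly for pants decompositions. A \emph{clique} is a set of pairwise disjoint nonseparating curves, so $\lambda$ takes each clique to a clique of the same size. The \emph{pieces} of a clique are the components of the complement of an open regular neighborhood of it.

Let $A$ be a finite set of at least two curves with connected union. The subsurface $F(A)$ \emph{filled} by $A$ is a regular neighborhood of the union, together with the complementary disks and boundary-parallel annuli. We write $t_a$ for the Dehn twist about $a$. The following facts are standard; the last two are read off from slopes.

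\begin{itemize}
\item[(F)] A curve that crosses no curve of $A$ can be isotoped off $F(A)$. In particular it crosses no boundary curve of $F(A)$.
\item[(T1)] If $a,b$ are dual curves in a one-holed torus, exactly two curves of that torus are dual to both. They are $t_a(b)=t_b^{-1}(a)$ and $t_a^{-1}(b)=t_b(a)$.
\item[(T2)] An essential arc in a one-holed torus misses exactly one curve. The curves missed by two disjoint essential arcs are equal or dual.
\end{itemize}

\begin{lemma}\label{extend}
On a compact, connected, orientable surface of positive genus and negative Euler characteristic, every maximal clique is a pants decomposition.
\end{lemma}

\begin{proof}
Let $V$ be a piece of a maximal clique $P$. It is planar, because a nonseparating curve of $V$ could be added to $P$. Hence some boundary circle $y$ of $V$ comes from a curve of $P$. That curve is nonseparating, so a path outside $V$ joins $y$ to another boundary circle $z$ of $V$. If $V$ had four or more boundary circles, a curve of $V$ separating $y$ from $z$ could be added to $P$.
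\end{proof}

A \emph{pentagon} consists of curves $c_i$, $i\in\mathbb Z/5$, with $c_i$ dual to $c_{i+1}$ and disjoint from $c_{i+2}$. To obtain one, view the closed surface of genus two as the double cover of the sphere branched over the five vertices and the center of a regular $5$-gon. A segment between two branch points lifts to a nonseparating curve. Disjoint segments lift to disjoint curves, and segments meeting only in one endpoint lift to dual curves. So the five sides lift to a pentagon. It misses a disk, and therefore every surface of genus at least two contains a pentagon. By change of coordinates, every dual pair on such a surface, and hence every nonseparating curve, belongs to one.

\begin{lemma}\label{distinct}
If $a$ and $b$ are dual, then $a'\neq b'$.
\end{lemma}

\begin{proof}
By change of coordinates it suffices to construct the auxiliary curves for one dual pair.

{\bf Case (i):} $(g,n)\neq(2,0)$. Let $V$ be a sphere with four boundary circles $y_1,\dots,y_4$. We obtain $R$ by gluing a connected surface to $V$, of genus $g-2$ along $y_1,y_2,y_3$ if $n>0$, and of genus $g-3$ along all four circles if $n=0$. Take an arc in $V$ from $y_1$ to $y_2$ and close it up outside $V$ to a curve $a$. In $V$ choose a curve $b$ meeting the arc once and a curve $w$ missing it. The glued circles, $b$ and $w$ are all nonseparating in $R$. Extend the glued circles and $b$ to a maximal clique, and delete $b$. By Lemma \ref{extend} this leaves $\xi-1$ curves, all disjoint from $b$ and $w$. Thus $w'$ is not disjoint from $b'$, as there is no clique of size $\xi+1$. But $w'$ is disjoint from $a'$.

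{\bf Case (ii):} $(g,n)=(2,0)$. In the double cover above, let $a,b$ be the lifts of the segments from the center to two nonadjacent vertices. Each $c_i$ is disjoint from $a$ or from $b$. If $a'=b'$, then $\{a',c_i',c_{i+2}'\}$ is a clique for every $i$. On this surface a clique of three curves bounds a pair of pants, so
\[ [a']=[c_i']+[c_{i+2}']\quad\text{in } H_1(R;\mathbb Z/2). \]
Adding the five equations gives $[a']=0$, although $a'$ is nonseparating.
\end{proof}

\begin{lemma}\label{triple}
Let $a,b,c$ be consecutive curves of a pentagon. There is a clique $Q$ of $\xi-2$ curves disjoint from $a$, $b$ and $c$. Moreover, $b'$ crosses $a'$ or $c'$.
\end{lemma}

\begin{proof}
A regular neighborhood $W$ of $a\cup b\cup c$ is a two-holed torus, which $a\cup c$ cuts into two pairs of pants. Each boundary circle of $W$ is homologous to $a+c$ modulo $2$. It therefore meets the next curve of the pentagon an odd number of times, and is nonseparating. Extend $a$, $c$ and the boundary curves of $W$ to a maximal clique, and delete $a,c$ to get $Q$. If $b'$ crossed neither $a'$ nor $c'$, then by Lemma \ref{distinct} the set $Q'\cup\{a',b',c'\}$ would be a clique of size $\xi+1$.
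\end{proof}

The next lemma is the main step.

\begin{lemma}\label{torus}
Let $A$ be a finite set of curves of a one-holed torus $T\subset R$. If $A'$ has at least two elements and connected union, then $F=F(A')$ is a one-holed torus.
\end{lemma}

\begin{proof}
Let $S$ be the closure of $R\setminus T$. It has genus $g-1$, and its maximal cliques have $\xi-2$ elements. By (F), the image of every nonseparating curve of $S$ can be isotoped off $F$. So the set $B$ of curves of $R$ represented by boundary circles of $F$ is not empty. Let $y,z\in B$, possibly equal. We claim that $S$ has a maximal clique $Q$ with $y,z\notin Q'$.

If $g\geq3$, any $Q$ will do. Indeed, each $q\in Q$ belongs to a pentagon in $S$. By Lemma \ref{triple}, $q'$ crosses the image of a curve of $S$, so $q'\notin B$.

If $g=2$, view $S$ as the flat torus $\mathbb R^2/\mathbb Z^2$ with $n+1$ small holes in general position. For each of the slopes $0,1,\infty$, take $n+1$ closed lines of that slope, one in each gap between the holes. This gives three maximal cliques of $S$, and curves from different cliques are dual. By Lemma \ref{distinct} no curve lies in the images of two of them, so one of the three images contains neither $y$ nor $z$. The claim is proved.

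Let $P$ be a pants decomposition of $F$. It is nonempty, since $F$ contains crossing curves. The sets $Q'$, $\{y,z\}$ and $P$ do not overlap, and their union consists of pairwise disjoint curves. Hence
\begin{equation}\label{count}
(\xi-2)+|\{y,z\}|+|P|\leq \xi .
\end{equation}
It follows that $|B|=|P|=1$. So $F$ is a one-holed torus or a four-holed sphere. Two boundary circles of a four-holed sphere $F$ cannot both represent the curve in $B$, for then $R$ would be $F$ with an annulus attached and would have genus one. Thus a four-holed sphere $F$ has three boundary circles in $\partial R$. All its curves then separate $R$, whereas those of $A'$ do not.
\end{proof}

\begin{lemma}\label{dual}
If $a$ and $b$ are dual, then $a'$ and $b'$ are dual.
\end{lemma}

\begin{proof}
Choose a pentagon with $a=c_2$ and $b=c_3$. Consider any three consecutive curves $u,v,w$ in it, with $Q$ as in Lemma \ref{triple}. Suppose that $v'$ crosses $w'$. By Lemma \ref{torus}, $F(\{v',w'\})$ is a one-holed torus. Its boundary curve $s$ is separating, so $s$ does not belong to the pants decomposition $Q'\cup\{u',w'\}$ and must cross one of its curves. By (F) that curve is $u'$, and by (F) again $u'$ crosses $v'$.

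The same holds with $u$ and $w$ exchanged, so by Lemma \ref{triple} the curve $v'$ always crosses both $u'$ and $w'$. In particular $F=F(\{a',b'\})$ is a one-holed torus, and the previous paragraph shows that $c_1'$ and $c_4'$ both cross $\partial F$. These two disjoint curves contain disjoint essential arcs of $F$, the first missing $b'$ and the second missing $a'$. Now apply (T2).
\end{proof}

\begin{coroll}\label{twist}
If $a$ and $b$ are dual, then $\lambda(t_a(b))=t_{a'}^{\pm1}(b')$.
\end{coroll}

\begin{proof}
The curves $a,b,t_a(b)$ are pairwise dual and lie in a one-holed torus. By Lemmas \ref{dual} and \ref{torus} the same is true of their images, and (T1) applies.
\end{proof}

\begin{coroll}\label{pants}
If every planar piece of a clique $B$ is a pair of pants, then the same holds for $B'$.
\end{coroll}

\begin{proof}
Add to $B$ a maximal clique of each nonplanar piece, obtaining a pants decomposition $P$. Each added curve $q$ has a dual disjoint from $B$. By Lemma \ref{dual}, $q'$ has a dual disjoint from $B'$, so $q'$ lies in a nonplanar piece of $B'$. Thus the planar pieces of $B'$ are pieces of the pants decomposition $P'$.
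\end{proof}

We now describe the Humphries curves. Let $\widehat R$ be $R$ with its boundary capped by disks, which we call holes. A \emph{chain} is a sequence of curves in which consecutive curves are dual and all other pairs are disjoint. Fix a chain $a_1,\dots,a_{2g}$ in $\widehat R$. Any two such chains differ by a homeomorphism \cite[Section 1.3]{FM}, which may be chosen to preserve or to reverse orientation. The union of the chain is a graph whose complement is a disk. So a curve that crosses this graph just once is determined by the edge that it crosses. In particular:
\begin{itemize}
\item the two edges of $a_2$ give the two push-offs of $a_1$;
\item the edges of $a_4$ give the boundary curves $d,\bar d$ of a regular neighborhood of $a_1\cup a_2\cup a_3$. If $g=2$, there is only one edge and $d=\bar d$.
\end{itemize}
The hyperelliptic involution $\iota$ of the chain preserves the orientation of $\widehat R$ and reverses each $a_j$. It exchanges the two sides of $a_1$, and it exchanges $d$ and $\bar d$.

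Thicken $a_1$ to a thin annulus $U$, divided into $n$ annuli by parallel circles $x_0,\dots,x_n$, with $x_0$ on the side of $d$. Place one hole in each of these annuli, away from $a_2$. If $n=0$, then $U=x_0=a_1$. On $R$ put
\[ X=\{x_0,\dots,x_n,\ a_2,\dots,a_{2g},\ d\}. \]
The dual pairs in $X$ are $\{x_i,a_2\}$, $\{a_j,a_{j+1}\}$ and $\{d,a_4\}$. They are the edges of a tree, and all other pairs are disjoint. The twists about the curves of $X$ generate the group $G$ of orientation preserving mapping classes that preserve each boundary component; see \cite{Hu} for $n=0$ and \cite[Corollary 2.11(i)]{LP} in general. By change of coordinates, $G$ is transitive on nonseparating curves.

\begin{lemma}\label{humphries}
The map $\lambda$ agrees on $X$ with a homeomorphism $h$ of $R$, which may be chosen to preserve or to reverse orientation. If $n=0$, this holds for any map from $X$ to curves that preserves duality and disjointness.
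\end{lemma}

\begin{proof}
By Lemma \ref{dual}, $X'$ has the same intersection pattern as $X$. So $x_0',a_2',\dots,a_{2g}'$ is a chain. Take a homeomorphism $h$ of $\widehat R$, with the prescribed effect on orientation, that carries $a_1,\dots,a_{2g}$ to this chain. If $n=0$, then $h^{-1}(d')$ is $d$ or $\bar d$, and either $h$ or $h\iota$ is as required.

Let $n>0$. For $i>0$ the curve $x_i'$ crosses the image chain once, on $a_2'$, so it is isotopic to $x_0'$ in $\widehat R$. Thus $x_{i-1}'$ and $x_i'$ bound an annulus $U_i$ in $\widehat R$. The pieces of $\{x_{i-1},x_i\}$ are a pair of pants and a surface of genus $g-1$. By Corollary \ref{pants}, $U_i$ contains exactly one hole, and hence no curve of $X'$ lies in its interior. The $U_i$ therefore fit end to end into an annulus from $x_0'$ to $x_n'$. This annulus contains all the holes, meets $a_2'$ in one arc, and misses $a_3',\dots,a_{2g}',d'$. After replacing $h$ by $h\iota$ if the sides do not match, we can isotope $h$ so that it takes $U$ to this annulus, each $x_i$ to $x_i'$, and holes to holes, while still taking $a_j$ to $a_j'$ for $j\geq 2$. It is now a homeomorphism of $R$.

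The complement of $U\cup a_2\cup\dots\cup a_{2g}$ is a disk without holes, so again $h^{-1}(d')$ is $d$ or $\bar d$. For $g=2$ these coincide. For $g\geq3$, the pieces of $\{x_0,a_3,d\}$ are a pair of pants and a surface of genus $g-2>0$, while $\{x_0,a_3,\bar d\}$ has a planar piece with $n+3$ boundary circles. Corollary \ref{pants} then gives $h^{-1}(d')=d$.
\end{proof}

Call two disjoint nonseparating curves \emph{independent} if their union does not separate $R$, or equivalently if their classes in $H_1(\widehat R;\mathbb Z/2)$ differ. Disjoint curves of a pentagon are independent, since a third curve is dual to one and disjoint from the other. Disjoint curves of $X$ are independent except for the pairs $\{x_i,x_j\}$, since the $[a_j]$ form a basis and $[d]=[a_1]+[a_3]$.

We isolate the properties that the rest of the proof uses, since they recur in Section 4. A self-map $\mu$ of the set of nonseparating curves is \emph{admissible} if
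\begin{itemize}
\item[(A1)] whenever $a,b$ are dual, so are $\mu(a),\mu(b)$, and $\mu(t_a(b))=t_{\mu(a)}^{\eps(a,b)}(\mu(b))$ for a sign $\eps(a,b)=\pm1$;
\item[(A2)] whenever $a,b$ are independent, $\mu(a)$ and $\mu(b)$ are disjoint.
\end{itemize}
The sign is unique by (T1). The map $\lambda$ is admissible by Lemma \ref{dual} and Corollary \ref{twist}. Following an admissible map by a homeomorphism gives an admissible map, and all signs change if the homeomorphism reverses orientation.

\begin{lemma}\label{sign}
Let $\mu$ be admissible and let $a,b$ be dual. Then $\eps(a,b)=\eps(b,a)$, and
\begin{equation}\label{both}
\mu(t_a^{\delta}(b))=t_{\mu(a)}^{\delta\eps(a,b)}(\mu(b))\qquad\text{for }\delta=\pm1.
\end{equation}
Moreover, for each $f\in G$ all dual pairs in $f(X)$ have the same sign.
\end{lemma}

\begin{proof}
In this proof primes denote images under $\mu$. By (T1),
\begin{equation}\label{inverse}
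\mu(t_a^{-1}(b))=\mu(t_b(a))=t_{b'}^{\eps(b,a)}(a')=t_{a'}^{-\eps(b,a)}(b').
\end{equation}
Suppose $b,c$ are independent and both dual to $a$. Then $b',c'$ are disjoint and both dual to $a'$, so $t_{a'}^k(b')$ and $t_{a'}^l(c')$ have algebraic intersection number $\pm(k-l)$. For $\delta=\pm1$ the curves $t_a^\delta(b)$ and $t_a^\delta(c)$ are independent, so their images are disjoint. By (A1) and (\ref{inverse}) this forces
\begin{equation}\label{slide}
\eps(a,b)=\eps(a,c)\qquad\text{and}\qquad\eps(b,a)=\eps(c,a).
\end{equation}
Going around a pentagon with (\ref{slide}), we get
\[ \eps(c_1,c_2)=\eps(c_3,c_2)=\eps(c_3,c_4)=\eps(c_5,c_4)=\eps(c_5,c_1)=\eps(c_2,c_1). \]
Thus $\eps$ is symmetric, and (\ref{both}) follows from (\ref{inverse}). Finally, (\ref{slide}) gives every $\{x_i,a_2\}$ the sign of $\{a_2,a_3\}$, and carries that sign along the chain and to $\{d,a_4\}$. The same argument applies in $f(X)$.
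\end{proof}

\begin{lemma}\label{spread}
An admissible map $\mu$ that agrees with a homeomorphism on $X$ is induced by a homeomorphism.
\end{lemma}

\begin{proof}
Call $f\in G$ \emph{good} if $\mu$ fixes every curve of $f(X)$ and has sign $+1$ there. Composing $\mu$ with a homeomorphism, we may assume that it fixes each curve of $X$. Lemma \ref{humphries}, applied to the identity map, provides an orientation reversing homeomorphism that also does so. Composing with it if necessary, we may assume that $1\in G$ is good.

Let $f$ be good, $x\in X$, $a=f(x)$ and $\delta=\pm1$. The set $ft_x^\delta(X)$ consists of the curves $t_a^\delta(b)$ with $b\in f(X)$. Each is fixed by $\mu$: either it equals $b$, or $b$ is dual to $a$ and (\ref{both}) applies. Now choose $b\in f(X)$ dual to $a$ and put $e=t_a^\delta(b)$. The map $\mu$ fixes $a$, $e$ and $t_a^{-\delta}(e)=b$, so $\eps(a,e)=1$ by (\ref{both}). As $a$ and $e$ lie in $ft_x^\delta(X)$, Lemma \ref{sign} shows that $ft_x^\delta$ is good.

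Hence every element of $G$ is good, and by transitivity $\mu$ fixes every nonseparating curve.
\end{proof}

\begin{lemma}\label{unique}
If $(g,n)\neq(2,0)$, a homeomorphism $f$ that fixes every nonseparating curve is isotopic to the identity.
\end{lemma}

\begin{proof}
Since $f$ fixes $a$, $b$ and $t_a(b)$ for a dual pair, it preserves orientation. By the Alexander method \cite[Section 2.3]{FM} we may assume that it maps each geodesic of $X$ to itself, and so fixes all their intersection points. One geodesic contains at least three such points, namely $a_2$ if $n>0$ and $a_4$ if $g\geq3$. So $f$ preserves its direction, then the directions of the geodesics crossing it, and so on through the tree. We may therefore assume that $f$ is the identity on the union of $X$. It preserves each complementary region, and these are disks and boundary-parallel annuli. Hence $f$ is isotopic to the identity.
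\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The map $\lambda$ is admissible, so Lemmas \ref{humphries} and \ref{spread} give the homeomorphism. Lemma \ref{unique} gives uniqueness.
\end{proof}

\section{Edge-preserving Maps of $\CC$}

In this section $\theta:\CC\to\CC$ is edge-preserving, and primes denote images under $\theta$. We first show that Theorem \ref{A} applies to the restriction of $\theta$ to $\N$.

\begin{lemma}\label{cross}
If $a$ and $b$ are dual, then $a'$ crosses $b'$.
\end{lemma}

\begin{proof}
The boundary of the torus $F(\{a,b\})$ and a pants decomposition of its complement give $\xi-1$ pairwise disjoint curves, all disjoint from $a$ and $b$. So dual curves never have disjoint images. Choose $c$ dual to $b$ and disjoint from $a$. Then $c'$ is disjoint from $a'$ and not from $b'$, so $a'\neq b'$.
\end{proof}

\begin{lemma}\label{nonsep}
If $a$ is nonseparating, then so is $a'$.
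\end{lemma}

\begin{proof}
Call a curve \emph{outer} if it bounds a pair of pants with two components of $\partial R$. Let $u,v$ be dual, let $S$ be the complement of their one-holed torus, and let $Q$ be a maximal clique of $S$. Each $q\in Q$ has a dual in $S$. By Lemma \ref{cross} and (F), $q'$ is not a boundary curve of $F=F(\{u',v'\})$. So the count (\ref{count}) applies, and as before $F$ is a one-holed torus or a four-holed sphere with three boundary circles in $\partial R$. Thus $u'$ and $v'$ are both nonseparating or both outer.

Suppose $a'$ is separating, hence outer, and let $P$ be a maximal clique containing $a$. Any two disjoint nonseparating curves have a common dual, so all $\xi$ curves of $P'$ are outer. They cut off disjoint pairs of pants. This gives $2\xi\leq n$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{nonsep} and Theorem \ref{A} we may assume that $\theta$ fixes every nonseparating curve. For a separating curve $s$, let $k(s)$ be the number of components of $\partial R$ on its planar side, with $k(s)=0$ if neither side is planar. We show that $s'=s$ by induction on $k(s)$.

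The curve $s'$ crosses no fixed curve disjoint from $s$. A side of $s$ with positive genus is filled by its nonseparating curves, so $s'$ can be isotoped off every such side. If $s'\neq s$, then $s'$ is therefore a curve of a planar side of $s$, and it crosses another curve $u$ of that side. But $k(u)<k(s)$, so $u$ is fixed, a contradiction. Uniqueness follows from Lemma \ref{unique}.
\end{proof}

\section{Rectangle Preserving Maps of $\HT$}

Now let $R$ be closed. The vertices of $\HT$ are the \emph{cut systems}, the cliques of $g$ curves with connected complement. For a cut system $v$ and $a\in v$, let $D(v,a)$ be the set of curves dual to $a$ and disjoint from the rest of $v$. Replacing $a$ by $b\in D(v,a)$ gives a cut system $v_b$, and the edges of $\HT$ are the pairs $\{v,v_b\}$. The same definition makes sense on any compact, connected, orientable surface of positive genus, and the graph is always connected \cite{HT}, \cite[Section 2]{W}. A \emph{rectangle} is a closed path
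\[ \langle a,e\rangle,\quad\langle b,e\rangle,\quad\langle b,e^*\rangle,\quad\langle a,e^*\rangle, \]
where $g-2$ common curves are omitted, the pairs $\{a,b\}$ and $\{e,e^*\}$ are dual, and all other pairs are disjoint.

Let $v,w$ be adjacent and let $a\in v\cap w$. After cutting along $v$, the curve in $w\setminus v$ becomes an arc between two different boundary circles. This arc does not separate, so there is $b\in D(v,a)\cap D(w,a)$, and $v,v_b,w_b,w$ is a rectangle. In particular every edge lies in a rectangle.

Let $\tau:\HT\to\HT$ be \emph{rectangle preserving}, that is, let it take each of these closed paths to another one. Then $\tau$ is edge-preserving.

\begin{lemma}\label{induced}
There is a self-map $\mu$ of the set of nonseparating curves such that $\tau(v)=\mu(v)$ for every cut system $v$.
\end{lemma}

\begin{proof}
For $b\in D(v,a)$ let $\phi(v,a,b)$ be the only curve in $\tau(v)\setminus\tau(v_b)$. We show that $\phi(v,a,b)=\phi(v,a,c)$ for all $b,c\in D(v,a)$.

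If $b,c$ are dual, then $\tau(v_b)$ and $\tau(v_c)$ are adjacent. They must arise from $\tau(v)$ by replacing the same curve, since otherwise they would differ in two curves. If $b,c$ are disjoint, then $t_a(b)\in D(v,a)$ is dual to both, and the first case applies twice. If $i(b,c)\geq2$, choose an arc of $c$ between consecutive points of $b\cap c$ that misses $a$, and close it up with the arc of $b$ that meets $a$. The resulting curve $e\in D(v,a)$ has $i(e,b)\leq1$ and $i(e,c)<i(b,c)$, so we conclude by induction. We may thus write $\phi(v,a)$.

Let $w$ arise from $v$ by replacing a curve $e\neq a$, and form a rectangle $v,v_b,w_b,w$ as above. In its image, opposite edges replace the same curve and consecutive edges replace different curves. Hence
\[ \phi(w,a)=\phi(v,a)\neq\phi(v,e). \]
The cut systems containing $a$ span a connected graph, the Hatcher-Thurston graph of $R$ cut along $a$. So $\mu(a)=\phi(v,a)$ does not depend on $v$. By the inequality, $\mu$ maps each $v$ injectively into $\tau(v)$, and so onto it.
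\end{proof}

\begin{lemma}\label{admissible}
The map $\mu$ is admissible.
\end{lemma}

\begin{proof}
Two independent curves lie in a common cut system, which gives (A2). Let $a,b$ be dual, and let $S$ be the complement of their one-holed torus. Adding a cut system of $S$ to $a$ and to $b$ gives adjacent vertices of $\HT$, so $\mu(a)$ and $\mu(b)$ are dual.

Take a chain $K$ of $2g-2$ curves in $S$. The curves of $K\cup\{a,b,t_a(b)\}$ have distinct homology classes modulo $2$, so all disjoint pairs among them are independent. Thus $\mu(K)$ is a chain of $2g-2$ curves, and the complement of its regular neighborhood is a one-holed torus containing the images of $a$, $b$ and $t_a(b)$. These images are pairwise dual, and (T1) gives (A1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
As $n=0$, all disjoint pairs in $X$ are independent. By Lemma \ref{admissible}, $\mu$ preserves duality and disjointness on $X$. By Lemmas \ref{humphries} and \ref{spread} it is induced by a homeomorphism, which also induces $\tau$ by Lemma \ref{induced}. A homeomorphism that fixes all cut systems fixes every nonseparating curve, since $\{a\}=v\setminus v_b$. Uniqueness for $g\geq3$ now follows from Lemma \ref{unique}.
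\end{proof}

\end{document}
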